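\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathfrak d}

\title[Canonically fibered 3-folds of large genus]{Bounds for canonically
fibered Gorenstein minimal 3-folds of large geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Gorenstein minimal 3-fold of general type with large $p_g(X)$,
canonically fibered by curves or surfaces $F$. We prove that $g(F)\le 64$ or
$p_g(F)\le 23$, improving the bounds $91$ and $37$ of Chen and Cui. Unless a
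certain pencil of surfaces on $X$ varies in moduli, we obtain the optimal
bounds $g(F)\le 37$ and $p_g(F)\le 5$.
\end{abstract}
\maketitle

\section*{\rm Introduction}

We work over $\mathbb C$. Let $X$ be a Gorenstein minimal projective 3-fold of
general type with locally factorial terminal singularities. Assume that its
canonical map $\Phi$ has image of dimension $1$ or $2$, and let $F$ be a smooth
model of a component of a general fiber. M.~Chen \cite{Ch2} proved that
$g(F)\le 647$ or $p_g(F)\le 38$ once $p_g(X)$ exceeds a computable constant.
Chen and Hacon \cite{CH} obtained the bounds $487$ and $434$ with no condition
on $p_g(X)$, and asked for the optimal ones. Without the Gorenstein hypothesis
there is no bound \cite{CJ}.

For large $p_g(X)$ the best earlier result known to us is due to Chen and Cui
\cite{CC}: $g(F)\le 91$ if $p_g(X)\ge183$, and $p_g(F)\le 37$ if
$p_g(X)\ge 3890$. They suggested that the second bound is nearly optimal, and
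they gave examples with $g(F)=13$ and unbounded $p_g(X)$.

We say that a pencil of surfaces has {\it constant moduli} if its general
members are birational to one another. Our result is the following (see
Theorems \ref{T:surf}, \ref{T:const}, \ref{T:nonscroll} and \ref{T:scroll}).

\begin{thm}\label{T:main}
There is a computable constant $p_0$ such that the following holds for every
$X$ as above with $p_g(X)\ge p_0$.

(1) If $\dim\Phi(X)=2$, then $g(F)\le 64$. Moreover $g(F)\le 37$, unless
$\Phi(X)$ is swept out by lines and the surfaces in $X$ over these lines form a
pencil of non-constant moduli.

(2) If $\dim\Phi(X)=1$ and $F$ is chosen minimal, then $p_g(F)\le 23$ and
$K_F^2\le 63$. If the canonical pencil has constant moduli, then
$p_g(F)\le 5$ and $K_F^2\le 18$.

(3) Each of the values $g(F)=37$, $p_g(F)=5$ and $K_F^2=18$ is attained, with
constant moduli, by smooth minimal 3-folds of arbitrarily large geometric genus.
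\end{thm}

\begin{rem}
The theorem falls short of the optimal bounds for non-constant moduli: we do
not know whether $64$, $23$ and $63$ can be lowered. We have not computed
$p_0$, and we do not claim the thresholds of \cite{CC}.

As in the papers above, the starting point is the Miyaoka--Yau inequality, used
here with the constant $64$ of \cite{GKPT} in place of $72$. That change alone
gives only about $p_g(F)\le 33$. To reach $23$ we estimate $P_2(X)$ by the
jumping numbers of a canonical divisor of $F$, and we test the Miyaoka--Yau
class against $K_X-tF$. The optimal bounds come from Riemann--Roch on one
component of a non-reduced fiber.
\end{rem}

\section{\rm Canonical pencils of surfaces}

\begin{setup}\label{S:1} {\bf Setting up.}
Write $p=p_g(X)$. The constants in $O(1)$ and $O(p)$ are absolute and
computable, and $p$ is always assumed larger than a computable absolute
constant. By \cite{CC} the genus or geometric genus of the canonical fiber is
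$O(1)$. Riemann--Roch \cite[\S10]{Re} and the Miyaoka--Yau inequality
\cite{GKPT} give
\begin{equation}\label{E:basic}
24\chi(\omega_X)=K_X\cdot c_2(X),\quad
P_2(X)=\tfrac12K_X^3+3\chi(\omega_X),\quad K_X^3\le 64\chi(\omega_X).
\end{equation}
Flops preserve our hypotheses and conclusions, so we perform them freely.

Both parts of Theorem \ref{T:main} lead to a pencil $f:X\dashrightarrow B$
over a smooth curve of genus $b$, with irreducible general member $F$, such
that
\begin{equation}\tag{$*$}
K_X\sim F_1+\dots+F_a+Z,\qquad Z\ge0,\qquad a\ge p/15,\qquad K_X^3=O(p),
\end{equation}
where the $F_i$ are members of the pencil. We first study any such pencil. The
next lemma is essentially known (cf.\ \cite[\S4]{CC} and \cite{CCJ}).
\end{setup}

\begin{lem}\label{L:free}
Assume $(*)$. After flops, $f$ is a morphism and $F$ is a smooth minimal
surface of general type with $K_F^2=O(1)$.
\end{lem}
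\begin{proof}
If $b>0$, then $f$ is a morphism because $X$ has rational singularities. Let
$b=0$. Since $F$ moves, $K_X^3\ge aK_X^2F\ge a^2K_XF^2$. Hence the integer
$K_XF^2$ is zero, and all base curves of the pencil are $K_X$-trivial. A curve
negative on $F$ is a base curve. So the $(K_X+\epsilon F)$-MMP consists of
flops and ends with $F$ nef. Since $K_X$ is big, $K_XF^2=0$ now gives $AF^2=0$
for an ample $A$. As $F$ is Cartier, the pencil is free.

The singularities of $X$ are isolated, so $F$ is smooth. Finally
$K_F=K_X|_F$ is nef and big, and $aK_F^2\le K_X^3$.
\end{proof}

\begin{setup}\label{S:not} {\bf Invariants of a general fiber.}
Take $X$ as in Lemma \ref{L:free}. Put $k=K_F^2$, $q=q(F)$, $N=k+1-q$ and
$Z_F=Z|_F\in|K_F|$. Let $\lambda\in(0,1]$ be the log canonical threshold of
$(F,Z_F)$, and let $n$ be its denominator. For $0\le c<1$ put
$$h(c)=h^0\bigl(F,\OO_F(2K_F)\otimes\JJ(cZ_F)\bigr),$$
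where $\JJ$ denotes the multiplier ideal. We write $\varphi$ for Euler's
function.
\end{setup}

\begin{lem}\label{L:jump}
If $k\ge5$, then $\varphi(n)\le 2N$, so that $n=O(1)$. Moreover
$$\int_0^1h(c)\,dc\ \ge\ p_g(F)+\frac N6+
\max\Bigl\{0,\frac{\varphi(n)(n-6)}{24n}\Bigr\}.$$
\end{lem}
\begin{proof}
On a log resolution $F'$ of $(F,Z_F)$, write the pull-back of $Z_F$ as
$Z'=\sum m_jD_j$ with $m_j\ge1$. Put $D=\sum D_j$ and
$Y_c=\lceil(1-c)Z'\rceil$. By Kawamata--Viehweg vanishing,
$$h(c)=h^0(K_{F'}+Y_c)=\chi(\OO_F)+\tfrac12Y_c(K_{F'}+Y_c)\ \ge\ p_g(F).$$
Let $\nu(c)\ge0$ be the drop of $h$ at $c\in(0,1)$, and put
$\nu(1)=h(1-0)-p_g(F)$. Then
$$\sum_c\nu(c)=P_2(F)-p_g(F)=N,\qquad
\int_0^1h(c)\,dc=p_g(F)+\sum_c c\,\nu(c).$$

If no $cm_j$ is an integer, then $Y_c+Y_{1-c}=Z'+D$, and so
$$h(c)-h(1-c)=\tfrac12(Y_c-Y_{1-c})(K_{F'}+Z'+D).$$
Compare the drops of the two sides at a fraction $c\in(0,1)$ with exact
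denominator $m$. This gives
$$\nu(c)+\nu(1-c)=\Bigl(\sum_{m\mid m_j}D_j\Bigr)(K_{F'}+Z'+D)=:a_m,$$
a non-negative integer depending only on $m$. The fractions with denominator
$m$ therefore carry total mass $N_m=\varphi(m)a_m/2$. They contribute at least
$N_m\theta_m$ to $\sum c\,\nu(c)$, where $\theta_m$ is the mean of
$\min\{c,1-c\}$ over these fractions.

The sum $\sum_{i=0}^{m-1}\min\{i/m,1-i/m\}$ equals $m/4$ for even $m$ and
$m/4-1/(4m)$ for odd $m$. M\"obius inversion gives
$$\varphi(m)\theta_m=\frac{\varphi(m)}4-
\frac14\sum_{d\mid m,\ d\text{ odd}}\frac{\mu(m/d)}d .$$
The last sum vanishes if $4\mid m$. Otherwise, let $m'$ be the odd part of $m$.
The sum then has absolute value
$\frac1{m'}\prod_{\ell\mid m'}(\ell-1)\le\varphi(m)/m'$, the product being over
primes. Together with $\theta_2=\frac12$, this shows that
$$\theta_m\ge\max\Bigl\{\frac16,\ \frac14-\frac1{2m}\Bigr\}
\qquad\text{for all }m\ge2.$$
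Hence $\sum c\,\nu(c)\ge N/6$, which settles the case $n=1$.

If $n>1$, then $\lambda<1$. Since $|2K_F|$ is free for $k\ge5$, we have
$\nu(\lambda)>0$. Thus $N\ge N_n\ge\varphi(n)/2$. The denominator $n$
contributes an excess $N_n(\theta_n-\frac16)\ge\varphi(n)(n-6)/(24n)$.
\end{proof}

Let $\tau\ge0$ be the largest real number such that $K_X-\tau F$ is nef. Part
(i) below is a variant of the usual nef threshold argument (cf.\ \cite{CP}).
Part (ii) uses the Harder--Narasimhan filtration in the spirit of Xiao
\cite{X1}.

\begin{prop}\label{P:slope}
Assume $(*)$. Then:

(i) $\tau\ge\frac a{n+1}-2$;

(ii) if $b\le1$, then $P_2(X)\ge a\bigl(1+\int_0^1h(c)\,dc\bigr)-O(1)$.
\end{prop}
\begin{proof}
For an integer $m\ge2$ and a rational $0\le c<1$, put
$\cG_{m,c}=f_*\bigl(\OO_X(mK_X)\otimes\JJ(cZ)\bigr)$. Let $\dd$ be a divisor on
$B$ with $\deg\dd<ca+(m-1-c)\tau$. Then
$$(mK_X-f^*\dd)-K_X-cZ\equiv(m-1-c)K_X+(ca-\deg\dd)F$$
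is nef and big. Nadel vanishing \cite[9.4.17]{La} gives
$H^1(B,\cG_{m,c}(-\dd))=0$, and the same vanishing holds for every quotient
bundle. By Riemann--Roch on $B$,
\begin{equation}\label{E:mu}
\mu_{\min}(\cG_{m,c})\ge ca+(m-1-c)\tau-2.
\end{equation}

(i) Take $c<\lambda$ and $m$ such that $|mK_X|$ is free. Then $\cG_{m,c}$ has
full rank in $f_*\OO_X(mK_X)$, so the latter also satisfies \eqref{E:mu}. Its
pull-back surjects onto $\OO_X(mK_X)$. Hence $mK_X-\mu F$ is nef, where $\mu$
is the right side of \eqref{E:mu}. Thus $m\tau\ge\mu$, that is,
$(1+c)\tau\ge ca-2$. Now let $c\to\lambda$ and use $\lambda\ge1/n$.

(ii) Let $\mu_1\ge\dots\ge\mu_R$ be the Harder--Narasimhan slopes of
$f_*\OO_X(2K_X)$, repeated with multiplicity. Here $R=h(0)=O(1)$. The subsheaf
$\cG_{2,c}$ has rank $h(c)$. By \eqref{E:mu}, at least $h(c)$ of the $\mu_i$
are $\ge ca-2$. Hence
$$a\int_0^1h(c)\,dc\le\sum_i\min\{a,\mu_i+2\}.$$
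Also $\mu_1\ge2a$ by $(*)$. Since $b\le1$, we get
$P_2(X)\ge\sum\mu_i\ge a+a\int_0^1h(c)\,dc-2R$.
\end{proof}

The next proof is Simpson's proof of the Miyaoka--Yau inequality (\cite{Si},
\cite{GKPT}), applied to the factorization $K_X^2\equiv(K_X-tF)(K_X+tF)$.

\begin{prop}\label{P:MY}
Put $\Delta=96\chi(\OO_F)-11k$. Then
$K_X^3\le64\chi(\omega_X)-\frac13\tau\Delta$.
\end{prop}
\begin{proof}
Let $\pi:Y\to X$ be a resolution which is an isomorphism over the smooth locus,
and put $L=\pi^*K_X$. Fix an ample $A$ on $Y$ and a rational $t\in[0,\tau]$.
For small rational $\epsilon>0$ consider the ample classes
$$P=L-tF+\epsilon A,\qquad H=L+tF+\epsilon A.$$
They satisfy $PH=L^2+2\epsilon LA+\epsilon^2A^2$. The bundle $\Omega_Y$ is
semistable with respect to $L^2$ by \cite[Theorem 7.1]{GKPT}. Since
$\frac13<\frac38$, for small $\epsilon$ every nonzero subsheaf of $\Omega_Y$
has $(P,H)$-slope less than $\frac38K_YPH$.

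Let $S\in|mP|$ be general with $m\gg0$, and put $\delta=K_YHS>0$. Apply the
restriction theorem \cite[\S5]{Lan} to the Harder--Narasimhan factors of
$\Omega_Y$. It shows that every nonzero subsheaf of $\Omega_Y|_S$ has $H$-slope
less than $\frac38\delta$.

Give $E=\Omega_Y|_S\oplus\OO_S$ the Higgs field induced by
$\Omega_Y|_S\to\OO_S\otimes\Omega_S$. Its slope is $\delta/4$. Let $E'$ be an
invariant subsheaf of rank $1$, $2$ or $3$. If $E'\cap\OO_S=0$, then $E'$ embeds
in the conormal bundle $\OO_S(-S)$ and has negative slope. Otherwise its image
in $\Omega_Y|_S$ has rank $s\le2$, and its slope is at most
$\frac s{s+1}\cdot\frac38\delta\le\delta/4$. The first inequality is strict if
$s>0$, and the second if $s=0$. So $E$ is a stable Higgs bundle.

By \cite[Proposition 3.4]{Si}, $8c_2(E)\ge3c_1(E)^2$. Letting $\epsilon\to0$
and $t\to\tau$, we obtain
$$(8c_2(X)-3K_X^2)(K_X-\tau F)\ge0.$$
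The claim follows from \eqref{E:basic} and Noether's formula on $F$.
\end{proof}

\begin{thm}\label{T:surf}
If $\dim\Phi(X)=1$ and $p$ is large, then $K_F^2\le63$ and $p_g(F)\le23$.
\end{thm}
\begin{proof}
If $p_g(F)\le1$, then $K_F^2\le9\chi(\OO_F)\le18$. So assume $p_g(F)\ge2$. Then
$b\le1$ by \cite[Theorem 1]{Ch1}. The movable part of $|K_X|$ consists of
$a\ge p-1$ members of the pencil, and
$$\chi(\omega_X)\le p+q(X)-1\le p+q(F)\le a+O(1).$$
Thus $(*)$ holds. By Noether's inequality we may assume $k\ge5$. We have
$$64a+O(1)\ge K_X^3=ak+K_X(K_X-\tau F)Z+\tau k\ge(a+\tau)k.$$
Lemma \ref{L:jump} and Proposition \ref{P:slope}(i) now give $k\le63$.

Suppose that $p_g(F)\ge24$, and put $x=60-N$. We use $k\ge2p_g(F)-4$, together
with Debarre's inequality (\cite{De}; see \cite[\S2.3]{MP})
$$k\ge\max\{2p_g(F),\ 2p_g(F)+2q-8\}\qquad\text{when }q>0.$$
These give $N\ge45$, $q\le N-41$ and $q\le11$. Hence $x\le15$, and
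\begin{align*}
\Delta&\ge96\cdot14-11\cdot63=651,\\
\Delta&\ge96(25-q)-11(N-1+q)\ge6798-118N=118x-282.
\end{align*}
Use the first bound if $x\le7$ and the second if $x\ge8$. In both cases
$\Delta\ge82x$.

By \eqref{E:basic} and Propositions \ref{P:slope}(i) and \ref{P:MY},
$$P_2(X)\le35\chi(\omega_X)-\frac{\tau\Delta}6
\le a\Bigl(35-\frac{\Delta}{6(n+1)}\Bigr)+O(1).$$
Compare this with Proposition \ref{P:slope}(ii) and Lemma \ref{L:jump}, and
divide by $a$. The integers $p_g(F)$, $N$, $\Delta$ and $n$ range over a
computable finite set, so the error term can be dropped for large $p$. We get
$$x\ \ge\ 204-6p_g(F)-N\ \ge\ \frac{\Delta}{n+1}+
\max\Bigl\{0,\frac{\varphi(n)(n-6)}{4n}\Bigr\}.$$
In particular $x>0$. From $\Delta\ge82x$ and $x\le15$ we deduce that $n\ge81$
and
$$\varphi(n)(n-6)\le60(n-81).$$
So $\varphi(n)<60$. Then $n$ has at most four distinct prime factors, and
$\varphi(n)\ge\frac8{35}n>\frac n5$. This yields $n^2-306n+24300<0$, which is
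impossible because $306^2<4\cdot24300$.
\end{proof}

\begin{setup}\label{S:const} {\bf Pencils of constant moduli.}
Return to any pencil satisfying $(*)$. Let $\cA\subset f_*\omega_X$ be the
saturation of the subsheaf generated by global sections. Put
$r=\operatorname{rk}\cA$ and $\cQ=f_*\omega_X/\cA$. Since
$H^0(\cA)=H^0(f_*\omega_X)$ and $\cA$ is generically generated,
\begin{equation}\label{E:Q}
h^0(\cQ)\le h^1(\cA)\le rb.
\end{equation}
\end{setup}

\begin{prop}\label{P:const}
Assume that $(*)$ holds, that $f$ has constant moduli, that $b\le2$, and that
$r<p_g(F)$. Then $F$ has an automorphism $\sigma\ne1$ such that
$$\chi(\OO_F)\le 2r-\bigl(q(F)-q(F/\sigma)\bigr).$$
\end{prop}
\begin{proof}
The 3-fold $X$ is birational over $B$ to $X'=(F\times T)/G$. Here
$G\subset\operatorname{Aut}(F)$, and $\rho:T\to B$ is a connected Galois cover
with group $G$. By Xiao's bound \cite{X2}, $|G|\le42^2k=O(1)$.

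{\it Step 1. The choice of $\sigma$.}
Let $y\in T$ have stabilizer $\langle\sigma\rangle$ of order $m\ge2$. Choose a
local coordinate $u$ at $y$ and a basis $s_j$ of $H^0(K_F)$, all eigenvectors
for $\sigma$. Let $e_j\in\{0,\dots,m-1\}$ be the exponent for which
$s_j\wedge u^{e_j}du$ is invariant. These 3-forms are a basis of $f_*\omega_X$
near $\rho(y)$, and $s_j$ is invariant exactly when $e_j=m-1$. The natural map
$$H^0(K_F)\otimes\OO_T\longrightarrow\rho^*f_*\omega_{X/B}$$
is an isomorphism away from the ramification points. At $y$ it is diagonal,
with entries $u^{m-1-e_j}$ up to units.

Let $\beta$ be the number of branch points of $\rho$. The local description
gives $\deg f_*\omega_{X/B}\le\beta p_g(F)$. Since $f_*\omega_{X/B}$ is nef
\cite{Fu}, we have $p\le\deg f_*\omega_{X/B}+O(1)$. So $\beta$ is large.

Suppose that at every ramification point more than $r$ of the $s_j$ are
non-invariant. Then the generically surjective map
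$H^0(K_F)\otimes\OO_T\to\rho^*(\cQ\otimes\omega_B^{-1})$ drops rank at all these
points. Hence $|G|\deg(\cQ\otimes\omega_B^{-1})\ge\beta$, contradicting
\eqref{E:Q}. We may therefore fix $y$ and $\sigma$ with
\begin{equation}\label{E:few}
p_g(F)-p_g(F/\sigma)\le r.
\end{equation}

{\it Step 2. A component of multiplicity $m$.}
The fiber of $X'$ over $\rho(y)$ is $mE$, with $E\cong F/\sigma$. Since
$p_g(F/\sigma)>0$, the surface $E$ is not uniruled. So it is not exceptional
over the terminal 3-fold $X$. It therefore appears as a component $S$, of
multiplicity $m$, of the fiber $X_0=f^*\rho(y)$.

The map $F\times T\to X'$ is \'etale in codimension one, so $(X',E)$ is plt.
As $X$ is terminal and $K_X$ is nef, the negativity lemma shows that the
pull-back of $K_X$ to a common resolution is at most that of $K_{X'}$. Hence
$(X,\frac1mX_0)$ is plt, with $\lfloor\frac1mX_0\rfloor=S$. It follows that $S$
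is normal with rational singularities \cite[Chapter 5]{KM}, and
$\chi(\OO_S)=\chi(\OO_{F/\sigma})$.

{\it Step 3. Riemann--Roch on $S$.}
The divisor $S$ is Cartier and $K_S=(K_X+S)|_S$. Moreover
$-mK_XS^2=K_XS(X_0-mS)\ge0$. Thus
$$\chi(S,K_X|_S)=\chi(\OO_S)-\tfrac12K_XS^2\ge\chi(\OO_S).$$

Over $B$, the divisor $K_X-S$ is $\mathbb Q$-linearly equivalent to the klt
adjoint divisor $K_X+(\frac1mX_0-S)$. So $R^1f_*\OO_X(K_X-S)$ is torsion-free
\cite[Chapter 10]{Ko2}. Consequently $H^0(S,K_X|_S)$ is spanned by the
restrictions of the forms $s_j\wedge u^{e_j}du$. Such a form vanishes on $S$
unless $e_j=0$, and in that case $s_j$ is not invariant. By \eqref{E:few},
$h^0(S,K_X|_S)\le r$.

Next, $f_*\OO_X(S)=\OO_B$ because $m\ge2$. So $H^0(\OO_S(S))$ injects, as a
torsion sheaf, into the locally free sheaf $R^1f_*\OO_X$ \cite{Ko1}. Hence
$h^2(S,K_X|_S)=h^0(\OO_S(S))=0$.

We conclude that $\chi(\OO_{F/\sigma})\le r$. Adding \eqref{E:few} gives the
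assertion.
\end{proof}

\begin{thm}\label{T:const}
Suppose that $\dim\Phi(X)=1$, that $p$ is large, and that the canonical pencil
has constant moduli. Then $K_F^2\le18$ and $p_g(F)\le5$.
\end{thm}
\begin{proof}
As in Theorem \ref{T:surf}, we may assume that $p_g(F)\ge2$, $b\le1$ and $(*)$
holds. Here $r=1$, so Proposition \ref{P:const} gives $\chi(\OO_F)\le2$. Hence
$K_F^2\le18$.

By Beauville's appendix to \cite{De}, $p_g(F)\ge2q-4$, with equality only for
the product of a curve of genus $2$ and a curve of genus $q-2$. So
$p_g(F)\le2\chi(\OO_F)+2\le6$. If $p_g(F)=6$, then $\chi(\OO_F)=2$ and $F$ is a
product of curves of genera $2$ and $3$. Proposition \ref{P:const} then gives
$\sigma\ne1$ acting trivially on $H^0(\Omega_F^1)$. Such a product has no
automorphism of this kind.
\end{proof}

\begin{exmp}\label{E:surf}
The following construction goes back to Beauville \cite{Be}. Let $F$ be a
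minimal surface of general type with a fixed-point-free involution $\sigma$.
Let $T$ be a curve of genus $\gamma\ge2$ with hyperelliptic involution $\iota$.
Then $X=(F\times T)/\langle(\sigma,\iota)\rangle$ is smooth, minimal and of
general type, and
$$H^0(K_X)=H^0(K_F)^-\otimes H^0(K_T),$$
where $H^0(K_F)^-$ is the anti-invariant part. If this part has dimension one,
then $p_g(X)=\gamma$, and the canonical pencil is $X\to T/\iota$ with general
fiber $F$.

First let $F/\sigma$ be a product of two curves of genus $2$, the double cover
being defined by a sum of nonzero 2-torsion classes from both factors. This
gives $p_g(F)=5$, a value already known to occur \cite[Remark 1.6]{Ch2}.

Next let $F/\sigma$ be a fake projective plane with a nonzero 2-torsion class.
All 1-forms on $F$ are anti-invariant, so their wedge products are invariant,
and hence zero. If $q(F)>0$, the Albanese pencil of $F$ would therefore descend
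to $F/\sigma$, which has Picard number one. So $q(F)=0$, and
$H^0(K_F)^-=H^0(K_F)$ has dimension one. This gives $K_F^2=18$.
\end{exmp}

\section{\rm Canonical families of curves}

\begin{setup}\label{S:2} {\bf Setting up.}
Now let $\dim\Phi(X)=2$. Choose a resolution $\pi:Y\to X$ and a fibration
$\psi:Y\to W$ onto a smooth surface, so that the movable part of $|K_Y|$ is
$|M|=\psi^*|H|$ with $|H|$ free. Let $C$ be a general fiber of $\psi$, and $g$
its genus. We reserve the letter $F$ for surfaces. Put
$$L=\pi^*K_X,\qquad d=H^2,\qquad\xi=LC\in\mathbb Z.$$
Since $L-M$ is effective, $K_X^3\ge LM^2=d\xi$.

Put $b=q(W)$ if $W$ is ruled, and $b=0$ otherwise. We have $q(X)\le q(W)+g$ and
$h^2(\OO_X)\ge p_g(W)$ (see the proof of \cite[Theorem 2.3]{Ch2}). Thus
$\chi(\omega_X)\le p+g-\chi(\OO_W)$, and
\begin{equation}\label{E:vol}
d\xi\le K_X^3\le64(p+b)+O(1).
\end{equation}

A {\it ruling of degree $e$} is a morphism $W\to B$ whose general fiber $\ell$
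is $\PP^1$, with $H\ell=e$. It induces a pencil $f:X\dashrightarrow B$. We call
$W$ a {\it scroll} if it has a ruling of degree $1$. In that case the fibers
$\ell$ map to lines sweeping out $\Phi(X)$.

{\it Until the end of the proof of Theorem \ref{T:scroll} we assume
$g\ge38$}, since otherwise there is nothing to prove.
\end{setup}

\begin{lem}\label{L:ruling}
We have $b\le p/4+1$. Suppose that $W$ has a ruling of degree $e$, and that
$b\ge1$ or $e\le13$. Then, after flops, $f$ is a morphism. Its general fiber
$F$ satisfies
$$2g-2\le\Bigl(1+\frac1e\Bigr)\xi,\qquad K_F^2\ge37,\qquad
\chi(\OO_F)\ge5,\qquad p_g(F)\ge4.$$
If $e\le13$, then $(*)$ holds with $a=\lfloor(p-1)/(e+1)\rfloor$.
\end{lem}
\begin{proof}
Each member of the pencil imposes at most $e+1$ conditions on $|K_X|$. In view
of \eqref{E:vol}, the last assertion therefore follows once $b=O(p)$ is known.
So if $b=0$ and $e\le13$, Lemma \ref{L:free} applies. If $b\ge1$, then $f$ is a
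morphism anyway.

Let $C_0\subset F$ be the image of $C$. Then $C_0$ is nef, $K_FC_0=\xi$, and
$K_F-eC_0$ is linearly equivalent to an effective divisor. Hence
$eC_0^2\le\xi$ and $e\xi\le K_F^2$. Therefore
$$2g-2\le K_FC_0+C_0^2\le(1+1/e)\xi.$$
In particular $9\chi(\OO_F)\ge K_F^2\ge g-1\ge37$, which gives the bounds on
$F$.

Finally, if $b\ge1$, then $W$ has a ruling, and Fujita's theorem \cite{Fu}
gives $p\ge\chi(f_*\omega_X)\ge4(b-1)$.
\end{proof}

\begin{lem}\label{L:deg}
We have $d\ge p+b-O(1)$. If $W$ is not a scroll, then $\xi\le48$. If $b=0$ and
$7K_W+H$ is pseudo-effective, then $\xi\le36$.
\end{lem}
\begin{proof}
By \eqref{E:vol} it suffices to prove, in the three respective cases, that up
to $O(1)$ we have
$$d\ge p+b,\qquad d\ge\tfrac43(p+b),\qquad d\ge\tfrac74p.$$
A general $H$ is a smooth irreducible curve of some genus $\gamma$, and
$h^0(\OO_H(H))\ge p-1$. If $d\le2\gamma-2$, Clifford's theorem gives
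$d\ge2p-4$. This is enough, because $b\le p/4+1$.

Otherwise $K_WH<0$, so $W$ is ruled, and Riemann--Roch gives
$d\ge p-2+\gamma$. The first bound follows from $\gamma\ge b$. In the third
case $2\gamma-2\ge\frac67d$, and so $d\ge\frac74(p-1)$.

Suppose that $W$ is not a scroll, and contract successively all $(-1)$-curves
orthogonal to $H$. Since $d>4$, the classification of extremal rays on surfaces
shows that $K_W+H$ is then nef. From $(K_W+H)^2\ge0$ and $K_W^2\le9-8b$ we get
$4(\gamma-1)\ge d+8b-9$. Hence $\frac34d\ge p+2b-\frac{13}4$.
\end{proof}

\begin{thm}\label{T:nonscroll}
If $p$ is large and $W$ is not a scroll, then $g\le37$.
\end{thm}
\begin{proof}
Suppose first that $b=0$ and $7K_W+H$ is pseudo-effective. A general $S\in|M|$
is fibered by the curves $C$ over a curve of positive genus. So the moving part
of $|mK_S|$ has degree $m(2g-2)$ on $C$ for $m\gg0$. By Kawamata's extension
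theorem (\cite{Ka}; cf.\ \cite[\S2]{CCJ}), the restriction
$$H^0(Y,m(K_Y+S))\longrightarrow H^0(S,mK_S)$$
is surjective for $m\ge2$. Since $K_Y-S$ is effective, the moving part of
$|m(K_Y+S)|$ is at most $2mL$. Thus $2g-2\le2\xi\le72$ by Lemma \ref{L:deg}.

Suppose next that $b=0$ and $7K_W+H$ is not pseudo-effective. The
$(7K_W+H)$-MMP ends either with $\PP^2$, on which the image of $H$ has degree
at most $20$, or with a ruling of degree at most $13$. The first outcome is
impossible for large $p$.

So in this case, and also when $b\ge1$, Lemma \ref{L:ruling} applies to a
ruling of some degree $e$. We have $e\ge2$ because $W$ is not a scroll. Hence
$2g-2\le\frac32\cdot48=72$.
\end{proof}

\begin{thm}\label{T:scroll}
If $p$ is large and $W$ is a scroll, then $g\le64$. If moreover the induced
pencil $f$ has constant moduli, then $g\le37$.
\end{thm}
\begin{proof}
By Lemma \ref{L:ruling}, $(*)$ holds with $a=\lfloor(p-1)/2\rfloor$, and
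$k\ge37$. On $Y$ the cycle $MF$ is numerically equivalent to $C$, and
$L-\tau F$ is nef. Therefore
$$K_X^3\ge L^2M=LM^2+LM(L-M)\ge d\xi+\tau FM(L-M)=(d+\tau)\xi.$$
By \eqref{E:vol} and Lemma \ref{L:deg}, $K_X^3\le64d+O(1)$ and $d=O(p)$. By
Lemma \ref{L:jump} and Proposition \ref{P:slope}(i),
$\tau\ge\frac a{n+1}-2$ with $n=O(1)$. Hence $\xi\le63$, and $g\le\xi+1\le64$.

We claim that $b\le2$. In the notation of \ref{S:const} we have $r=2$ and
$\operatorname{rk}\cQ\ge2$. Some nonzero section of $\cA$ vanishes on a general
effective divisor $\dd$ of degree $a$. So $\OO_B(\dd)\oplus\OO_B$ embeds in
$\cA$ with torsion cokernel. Since $a\ge b$, we have $h^1(\OO_B(\dd))=0$, and
thus $h^1(\cA)\le b$. By \eqref{E:Q} and Fujita's theorem,
$2(b-1)\le h^0(\cQ)\le b$ whenever $b\ge1$. This proves the claim.

If $f$ has constant moduli, Proposition \ref{P:const} now gives
$\chi(\OO_F)\le4$. This contradicts Lemma \ref{L:ruling}, so the assumption
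$g\ge38$ cannot hold.
\end{proof}

Parts (1) and (2) of Theorem \ref{T:main} are now proved. Part (3) follows from
Example \ref{E:surf} and the next example.

\begin{exmp}\label{E:37}
Let $V$ be a fake projective plane whose automorphism group is
$\mathbb Z/7\rtimes\mathbb Z/3$ and with $H_1(V,\mathbb Z)=(\mathbb Z/2)^4$.
Covers of this surface were used for the canonical degree of surfaces by Yeung
and by Rito \cite{Ri}. We need four facts, all proved or recalled in
\cite[\S\S1--3]{CK}; the first two are due to Keum.
\begin{itemize}
\item[(a)] $V$ contains no curve of self-intersection $1$.
\item[(b)] The subgroup $\mathbb Z/7$ has three fixed points, and they form one
orbit of $\operatorname{Aut}(V)$.
\item[(c)] The subgroup $\mathbb Z/7$ fixes exactly one nonzero torsion class
$\eta_0\in\operatorname{Pic}(V)$.
\item[(d)] An irreducible curve $\Gamma\subset V$ of geometric genus $\gamma'$
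satisfies $K_V\Gamma\le3(\gamma'-1)$.
\end{itemize}

Let $\eta\ne0$ be a torsion class. By Example \ref{E:surf}, $|K_V+\eta|$
consists of a single curve $\Gamma_\eta$. Its numerical class is three times
the ample generator, so it is reduced and irreducible by (a). It has arithmetic
genus $10$, and hence at most six singular points by (d). As $\Gamma_{\eta_0}$
is $\mathbb Z/7$-invariant, it can be singular only at the three points in (b).

Choose a torsion class $\eta_1\ne0,\eta_0$. Its orbit under
$\operatorname{Aut}(V)$ has at most $14$ elements, so by (c) it has exactly
$7$. Its stabilizer thus has order $3$ and permutes the three points
transitively. If $\Gamma_{\eta_1}$ were singular at one of them, it would be
singular at all three, and so would its translates under $\mathbb Z/7$. Two
distinct translates would then have intersection number at least $12$, whereas
this number is $9$. Hence $\Gamma_{\eta_0}$ and $\Gamma_{\eta_1}$ have no common
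singular point.

Let $F\to V$ be the \'etale $(\mathbb Z/2)^2$-cover defined by $\eta_0$ and
$\eta_1$, so that $K_F^2=36$. Let $\sigma$ be the deck involution acting by
$-1$ on the summands belonging to $\eta_0$ and $\eta_1$. Then $H^0(K_F)^-$
defines the pencil spanned by the pull-backs of $\Gamma_{\eta_0}$ and
$\Gamma_{\eta_1}$. This pencil has no fixed part, and at each base point one of
the two generators is smooth. Its general member is therefore a smooth
connected canonical curve, of genus $37$.

Form $X=(F\times T)/\langle(\sigma,\iota)\rangle$ as in Example \ref{E:surf}.
Then $p_g(X)=2\gamma$. The canonical image is $\PP^1\times(T/\iota)$, embedded
by $\OO(1,\gamma-1)$. The general fiber of $\Phi$ is a general member of the
pencil above, so it has genus $37$. The general surface over a line
$\PP^1\times\{\mathrm{pt}\}$ is $F$, so the moduli are constant.
\end{exmp}

\begin{setup} {\bf Open problem.}
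Does $g\le37$ hold for large $p_g(X)$ with no assumption on moduli? By the
proofs above, a counterexample would have a scroll over a curve of genus at
most $2$ as its base $W$, and the surfaces over the lines would vary in moduli
and satisfy $\chi(\OO_F)\ge5$. For canonical pencils and large $p_g(X)$, the
optimal bound on $p_g(F)$ lies between $5$ and $23$ and remains to be found.
\end{setup}

\begin{thebibliography}{GKPT}
\bibitem[Be]{Be} A. Beauville, {\it L'application canonique pour les surfaces
de type g\'en\'eral}, Invent. Math. 55 (1979).
\bibitem[CK]{CK} F. Catanese, J. Keum, {\it The bicanonical map of fake
projective planes with an automorphism}, arXiv:1801.05291.
\bibitem[CCJ]{CCJ} J. A. Chen, M. Chen, C. Jiang, {\it The Noether inequality
for algebraic 3-folds}, Duke Math. J. 169 (2020).
\bibitem[Ch1]{Ch1} M. Chen, {\it Complex varieties of general type whose
canonical systems are composed with pencils}, J. Math. Soc. Japan 51 (1999).
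\bibitem[Ch2]{Ch2} M. Chen, {\it Weak boundedness theorems for canonically
fibered Gorenstein minimal 3-folds}, arXiv:math/0206097.
\bibitem[CC]{CC} M. Chen, A. Cui, {\it On canonically fibred algebraic
3-folds---some new examples}, arXiv:1005.3886.
\bibitem[CH]{CH} M. Chen, C. D. Hacon, {\it On the geography of Gorenstein
minimal 3-folds of general type}, arXiv:math/0602567.
\bibitem[CJ]{CJ} M. Chen, Z. Jiang, {\it Unboundedness of fiber invariants of
canonically fibred varieties of general type}, arXiv:1309.4327.
\bibitem[CP]{CP} G. Codogni, Zs. Patakfalvi, {\it Positivity of the CM line
bundle for families of K-stable klt Fano varieties}, Invent. Math. 223 (2021).
\bibitem[De]{De} O. Debarre, {\it In\'egalit\'es num\'eriques pour les surfaces
de type g\'en\'eral}, with an appendix by A. Beauville, Bull. Soc. Math. France
110 (1982).
\bibitem[Fu]{Fu} T. Fujita, {\it On K\"ahler fiber spaces over curves},
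J. Math. Soc. Japan 30 (1978).
\bibitem[GKPT]{GKPT} D. Greb, S. Kebekus, T. Peternell, B. Taji, {\it The
Miyaoka--Yau inequality and uniformisation of canonical models},
arXiv:1511.08822.
\bibitem[Ka]{Ka} Y. Kawamata, {\it On the extension problem of pluricanonical
forms}, Contemp. Math. 241 (1999).
\bibitem[Ko1]{Ko1} J. Koll\'ar, {\it Higher direct images of dualizing sheaves
I, II}, Ann. of Math. 123, 124 (1986).
\bibitem[Ko2]{Ko2} J. Koll\'ar, {\it Shafarevich maps and automorphic forms},
Princeton Univ. Press, 1995.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.
\bibitem[Lan]{Lan} A. Langer, {\it Semistable sheaves in positive
characteristic}, Ann. of Math. 159 (2004).
\bibitem[La]{La} R. Lazarsfeld, {\it Positivity in algebraic geometry II},
Springer, 2004.
\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, {\it The geography of irregular
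surfaces}, arXiv:0909.5195.
\bibitem[Re]{Re} M. Reid, {\it Young person's guide to canonical
singularities}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem[Ri]{Ri} C. Rito, {\it Surfaces with canonical map of maximum degree},
J. Algebraic Geom. 31 (2022).
\bibitem[Si]{Si} C. Simpson, {\it Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization}, J. Amer. Math.
Soc. 1 (1988).
\bibitem[X1]{X1} G. Xiao, {\it Fibered algebraic surfaces with low slope},
Math. Ann. 276 (1987).
\bibitem[X2]{X2} G. Xiao, {\it Bound of automorphisms of surfaces of general
type I, II}, Ann. of Math. 139 (1994); J. Algebraic Geom. 4 (1995).
\end{thebibliography}

\end{document}
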